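\documentclass[reprint,amsmath,amssymb,pra,aps,showkeys]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xt}{\tilde{\mathbf{x}}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Optimal prediction by linear regression from quantum data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that predicts the output of a least squares model for a new input when the dataset is only available as an amplitude encoded quantum state. If the normalised data matrix has rank at most $R$ and no nonzero singular value below $1/\kappa$, then $\Or(\kappa^4\epsilon^{-2}+R\kappa^2)$ copies yield the prediction up to an error $\epsilon$, regardless of the number of features and data points. We prove that the first term is optimal and that the second is optimal up to a power of $\log R$. A refinement asymptotically attains the quantum Cram\'er-Rao bound on every dataset. If the circuit preparing the state can be run and inverted, the leading cost drops to $\Or(\kappa^2/\epsilon)$ calls, which is again optimal. The number of gates is polylogarithmic in the size of the data matrix.
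\end{abstract}

\keywords{Quantum machine learning, linear regression, least squares, copy complexity, lower bounds}

\maketitle

\section{Introduction}
Supervised machine learning uses labelled examples to assign labels to inputs that have not been seen before. When the labels are real numbers, the most common tool is a linear model fitted by least squares, and training amounts to applying the pseudoinverse of a data matrix $\X$ to the vector of labels. A quantum computer can hold such a matrix in the amplitudes of logarithmically many qubits. Since measurements use up quantum states, a basic question about data of this kind is how many copies one prediction costs.

Quantum algorithms for regression go back to the linear systems routine of Harrow, Hassidim and Lloyd (HHL) \cite{hhl}, which Wiebe, Braun and Lloyd \cite{wbl} used to write the fitted parameters into a quantum state. Schuld, Sinayskiy and Petruccione (SSP) \cite{ssp} observed that a prediction can be obtained without reading out these parameters. Their algorithm consumes copies of states that encode a low-rank dataset, and they estimate its runtime as roughly $\Or(\log N\,\kappa^2\epsilon^{-3})$ for $N$ features and condition number $\kappa$. This estimate relies on amplitude amplification, which needs more than copies, and its $\epsilon$ is the error of density matrix exponentiation \cite{lmr} rather than of the prediction.

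Most later progress assumes a stronger input. Given a block-encoding of $\X$, for instance from a quantum random access memory, the methods of \cite{cgj,gslw,cmp} and amplitude estimation predict up to an additive error $\epsilon$ with $\tilde\Or(\kappa^2/\epsilon)$ queries, and linear system solvers with optimal query complexity are now available \cite{optimal}. If entries can be read and sampled, classical algorithms are only polynomially slower \cite{dequant}. A circuit that merely prepares the data state, however, directly block-encodes only $\X^T\X$. The same methods then take $\tilde\Or(\kappa^4/\epsilon)$ calls, and simulating these calls \cite{samplizer} takes $\tilde\Or(\kappa^8/\epsilon^2)$ copies.

Closest to our approach are the random purification channel of Tang, Wright and Zhandry \cite{twz,pstw} and the random dimension reduction of Lowe and Tan \cite{lowetan}, which replace the dimension of a state by its rank $R$. Following such a reduction by tomography and a worst-case perturbation bound would cost $\Or(R\kappa^4/\epsilon^2)$ copies. Related copy complexities have been studied for polynomial functionals \cite{ustat}, for reading out a solution state that is already given \cite{readout}, and for preparing solution states from qubit density matrices \cite{laif}.

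In this Article, we determine the number of copies needed for the task of SSP. It is of order $\kappa^4\epsilon^{-2}+R\kappa^2$, up to a power of $\log R$ in the second term, and we find the exact asymptotic constant for each dataset. In the low-rank regime of SSP, and with the error $\eta=\epsilon/\kappa$ measured relative to the largest possible prediction, this means $\Theta(\kappa^2\eta^{-2})$ copies without any amplitude amplification. With access to the preparation circuit, we reach the leading cost $\kappa^2/\epsilon$ of the block-encoding model without logarithmic factors and without a random access memory.

\section{Prediction from amplitude encoded data}
\label{sec:problem}
Let the rows of $\X\in\mathbb{R}^{M\times N}$ be the training inputs, $\y\in\mathbb{R}^M$ their labels and $\xt\in\mathbb{R}^N$ a new input. The least squares prediction is
\begin{equation}
\tilde y=\xt^T\X^+\y ,
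\end{equation}
with $\X^+$ the Moore-Penrose pseudoinverse. As in SSP the data is normalised, $\|\X\|_F=\|\y\|=\|\xt\|=1$. (Matrix norms without a subscript are operator norms.) We call the data \textit{admissible} if $\X$ has rank at most $R$ and its nonzero singular values are at least $1/\kappa$. The smallest valid $\kappa$ exceeds the usual condition number by at most a factor $\sqrt R$, and $|\tilde y|\le\kappa$. Throughout, we take
\[\kappa\ge4,\quad 2\le R\le\kappa^2,\quad 0<\epsilon\le\kappa/6,\quad 0<\delta\le1/3,\]
where $R\le\kappa^2$ is no restriction because of the normalisation. The letters $c$ and $C$ stand for positive absolute constants that may change from line to line.

Copies of the three states $\ket{\psi_\X},\ket{\psi_\y},\ket{\psi_{\xt}}$ that carry the data in their amplitudes cannot reveal the sign of $\tilde y$. SSP therefore suggest keeping a reference amplitude, which gives states of the form $(\ket{\varnothing}+\ket{\psi})/\sqrt2$. We collect them in a single \textit{data table},
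\begin{equation}
\A=\begin{pmatrix}1&\xt^T\\ \y&\X\end{pmatrix},\qquad
\ket{\psi_\A}=\frac12\sum_{i=0}^{M}\sum_{j=0}^{N}A_{ij}\ket i\ket j .
\label{eq:table}
\end{equation}
The two formats are equivalent up to constant factors. Projecting one copy of each reference state onto the subspace where at most one register is non-empty gives $\ket{\psi_\A}$ with probability $1/2$ (compare \cite{adder}). Conversely, projecting $\ket{\psi_\A}$ onto its corner and one block gives a reference state with probability $1/2$. Likewise, one controlled call to each of three circuits preparing $\ket{\psi_\X},\ket{\psi_\y},\ket{\psi_{\xt}}$ prepares $\ket{\psi_\A}$.

The difficulty of an individual dataset is measured by its sensitivity. Put $\w=\X^+\y$ and $\bu=\X^{+T}\xt$, with residuals $\y_\perp=\y-\X\w$ and $\x_\perp=\xt-\X^T\bu$. For variations that preserve the rank one has \cite{golub}
\begin{align}
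\delta\tilde y&=\tr(\G^T\delta\X)+\bu^T\delta\y+\w^T\delta\xt,\label{eq:grad}\\
\G&=-\bu\w^T+\y_\perp(\X^+\bu)^T+(\X^{+T}\w)\x_\perp^T.\nonumber
\end{align}
Projecting out the directions that change the three norms leaves the gradient $(\G+\tilde y\X,\ \bu-\tilde y\y,\ \w-\tilde y\xt)$, whose squared length is
\begin{equation}
V=\|\G\|_F^2+\|\bu\|^2+\|\w\|^2-3\tilde y^2 .
\end{equation}
This is a version of the squared partial condition number of numerical analysis \cite{arioli}. The three terms of $\G$ are mutually orthogonal, which gives $\|\G\|_F\le\kappa^2$ and $V\le\kappa^4+2\kappa^2$.

We will prove the following three statements, where the worst-case lower bounds assume $M,N\ge R$.

(i) For all admissible data, $\tilde y$ can be estimated to within $\epsilon$, with failure probability at most $\delta$, from
\begin{equation}
n=\Or\!\left(\frac{\kappa^4}{\epsilon^2}\log\frac1\delta+R\kappa^2\right)
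\label{eq:upper}
\end{equation}
copies of $\ket{\psi_\A}$. Every algorithm with this guarantee needs
\begin{equation}
n=\Omega\!\left(\frac{\kappa^4}{\epsilon^2}\log\frac1\delta+\frac{R\kappa^2}{\log^5R}\right).
\label{eq:lower}
\end{equation}

(ii) There is an estimator on $n$ copies whose mean squared error on every admissible table is
\begin{equation}
\mathrm{MSE}\le V/n+\Or_\kappa(n^{-4/3}),
\label{eq:cr}
\end{equation}
with an implied constant that depends only on $\kappa$. Around any admissible table whose nonzero singular values exceed $1/\kappa$, every sequence of estimators has $\liminf_n n\sup\mathrm{MSE}\ge V$, where the supremum runs over an arbitrary neighbourhood.

(iii) With a controlled preparation circuit and its inverse, error $\epsilon$ and success probability $2/3$ are reached with
\begin{equation}
\Or\!\left(\frac{\kappa^2}{\epsilon}+R\kappa^2\log^3\frac\kappa\epsilon\right)
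\label{eq:calls}
\end{equation}
calls, and $\Omega(\kappa^2/\epsilon)$ calls are necessary.

For constant $\delta$, the copy bounds thus agree up to a constant whenever $\epsilon\le\kappa/\sqrt R$, and in particular for all $\epsilon\le1$.

\section{The quantum prediction algorithm}
The algorithm first shrinks the table to the size of its rank while it is still a quantum state (Step A). It then measures two independent noisy versions of the small table (Step B), and inverts the singular values classically in a way that makes the noise average out at every order (Step C).

\subsection{Compressing the data state}
We use the random purification channel as a black box \cite{twz,pstw}. For any state $\rho$ of rank at most $r$, it maps $\rho^{\otimes k}$ to $k$ copies of one and the same purification of $\rho$, whose purifying register has dimension $r$ and is rotated by a Haar random unitary. Its gate count is polynomial in $k$ and in the logarithms of the dimension and the inverse diamond norm error. Our step is a two-sided variant of the reduction in \cite{lowetan} which leaves the border of the table intact.

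Set $r=R+1$ and pad $\X$ with zeros if $M$ or $N$ is smaller than $r$. For each of the $n$ copies, measure whether the row index is zero. This leaves $n-k$ copies of the top row and $k$ copies of the matrix $(\y\ \X)$, where $k$ is binomially distributed. The latter matrix has rank at most $r$. Discarding its row registers and applying the channel gives $k$ copies of $U(\y'\ \X')$, where $(\y'\ \X')$ is the same matrix written in a real orthonormal basis of $r$ vectors, and $U$ is Haar random.

Now prepare the uniform superposition of all $k$-subsets of the $n$ positions, and move the $k$ copies to the positions indicated. The subset can be erased because it can be read off the row registers. Up to normalisation, the result is the component of $\ket{\psi_{\A'}}^{\otimes n}$ with exactly $k$ nonzero row indices, where $\A'$ has the old top row above $U(\y'\ \X')$. Since $U$ and $e^{i\theta}U$ have the same distribution, the average of $\ket{\psi_{\A'}}\bra{\psi_{\A'}}^{\otimes n}$ over $U$ has no coherence between different $k$. It is therefore exactly the state that we have produced.

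Repeating the procedure for the columns yields $n$ copies of the table
\begin{equation}
(1\oplus U)\,\A_0\,(1\oplus W),
\end{equation}
with Haar random $U,W$ and a fixed real $(r+1)\times(r+1)$ table $\A_0$. Isometric changes of the row and column bases do not affect the prediction, the nonzero singular values or $V$. All bounds below hold for each value of $U$ and $W$, so from here on $\A$ denotes the compressed table, and $\psi=\psi_\A$ is a state of dimension $d=(R+2)^2$.

\subsection{Extracting two classical tables}
Regard $m$ copies of $\psi$ as $m$ bosons in $d$ modes and measure every mode by heterodyne detection. The outcome $\alpha\in\mathbb{C}^d$ has the density
\[\pi^{-d}e^{-\|\alpha\|^2}|\langle\psi|\alpha\rangle|^{2m}/m!\,,\]
and its direction is the outcome of Hayashi's covariant measurement \cite{hayashi}. Write $\alpha=a\psi+\xi$ with $\xi\perp\psi$. The density factorises, so $\xi$ is a standard complex Gaussian vector in $\psi^\perp$, and it is independent of $a$, whose squared modulus is Gamma distributed with shape $m+1$. Read as a matrix, $\alpha$ is proportional to $\A+\E$ with $\E=2\xi/a$.

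We do this with two groups of $m$ copies and divide each outcome by its corner entry,
\begin{equation}
\A_i=\frac{\A+\E_i}{1+(\E_i)_{00}}=\begin{pmatrix}1&\x_i^T\\ \y_i&\X_i\end{pmatrix},\quad i=1,2 .
\label{eq:noisy}
\end{equation}

The measurement has a circuit of size polynomial in $m$, $d$ and the number of bits of precision. The copies are absorbed one at a time into occupation numbers $\mathbf n$ by inverting the isometry $\ket{\mathbf n}\mapsto\sum_i\sqrt{n_i/t}\,\ket{\mathbf n-\mathbf e_i}\ket i$, where $t=\sum_in_i$. For each mode, a pointer with amplitudes $\sqrt{e^{-v}v^{n_i}/n_i!}$ is then prepared on a fine grid of values $v$ \cite{groverrudolph}. Measuring the pointer gives $|\alpha_i|^2$, and a Fourier measurement of the padded register $n_i$ gives the phase of $\alpha_i$.

\subsection{Inverting the singular values}
For a real number $s$, the average of $1/(s-\zeta)$ over the circle $|\zeta|=1/(2\kappa)$ is $1/s$ if $s$ lies outside the circle and $0$ if it lies inside. Writing $\langle\cdot\rangle_\zeta$ for this average, we define
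\begin{equation}
F=\Big\langle(0,\x_1^T)(\bH-\zeta)^{-1}\binom{\y_1}{0}\Big\rangle_\zeta,\quad
\bH=\begin{pmatrix}0&\X_1\\ \X_2^\dagger&0\end{pmatrix}.
\label{eq:F}
\end{equation}
Without noise, $\bH$ is a Hermitian matrix $\bH_0$ whose nonzero eigenvalues are the nonzero singular values of $\X$ with both signs. The averaged resolvent is then $\bH_0^+$, and $F=\tilde y$. The output $Y$ of the algorithm is the real part of $F$ clipped to $[-3\kappa,3\kappa]$, or zero if $F$ is undefined.

The reason for using two tables is that $F$ is holomorphic in $\E_1$ and antiholomorphic in $\E_2$. Independent replicates play a similar role in instrumental variable regression \cite{fuller}, and the use of analyticity to remove the bias caused by Gaussian noise goes back to Stefanski \cite{stefanski}.

\section{Runtime analysis}
\subsection{Counting copies and gates}
\label{sec:copies}
Let $m\ge CR\kappa^2$ with $C$ sufficiently large, and let $\mathcal G$ be the event that
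\[|a_i|^2\ge m/2\quad\text{and}\quad\|\E_i\|\le1/(32\kappa),\qquad i=1,2 .\]
The matrix $\xi$ is a conditional expectation of a standard Gaussian matrix of size $r+1$, so $\Ex\|\xi\|^2\le CR$ by Jensen's inequality. Gaussian concentration of $\|\xi\|$ and the lower tail of the Gamma distribution then give
\begin{equation}
\Pr[\text{not }\mathcal G]\le Ce^{-cm/\kappa^2}.
\label{eq:bad}
\end{equation}
On $\mathcal G$, Eq.~(\ref{eq:noisy}) and $\|\A\|\le2$ imply $\|\A_i-\A\|\le1/(8\kappa)$. The circle keeps a distance $1/(2\kappa)$ from the spectrum of $\bH_0$, and hence $\|(\bH-\zeta)^{-1}\|\le8\kappa/3$. It follows that $|F|<3\kappa$, so no clipping occurs. Each derivative of $F$ inserts at most one more resolvent, while the first two derivatives of the map (\ref{eq:noisy}) are bounded by constants in operator norm. For variations of $\E=(\E_1,\E_2)$, measured in the larger of the two operator norms, we obtain
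\begin{equation}
\begin{split}
|DF[\delta\E]|&\le C\kappa^2\|\delta\E\|,\\
|D^2F[\delta\E,\delta'\E]|&\le C\kappa^3\|\delta\E\|\,\|\delta'\E\| .
\end{split}
\label{eq:deriv}
\end{equation}

Now condition on $a_1,a_2$ and on $\mathcal G$. The law of the noise is invariant under $(\E_1,\E_2)\mapsto(e^{i\theta}\E_1,e^{-i\theta}\E_2)$, and $t\mapsto F(t\E_1,\bar t\E_2)$ is holomorphic on the closed unit disc. By the mean value property, \textit{the conditional mean of $F$ is exactly $\tilde y$}.

Moreover, the noise is a Gaussian vector with variance at most $\gamma^2=4/m$ per real coordinate, conditioned on a convex set. Under such a law a real function $g$ satisfies $\operatorname{Var}g\le\gamma^2\Ex\|\nabla g\|^2$, and if $g$ is $L$-Lipschitz then $\Pr[|g-\Ex g|>\epsilon]\le2e^{-\epsilon^2/(2\gamma^2L^2)}$ \cite{concentration}. Operator norms are bounded by Frobenius norms, so Eq.~(\ref{eq:deriv}) gives $L=C\kappa^2$. Together with Eq.~(\ref{eq:bad}) and $\epsilon\le\kappa$ we find
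\begin{align}
\Pr[|Y-\tilde y|>\epsilon]&\le Ce^{-cm\epsilon^2/\kappa^4},\label{eq:tail}\\
|\Ex Y-\tilde y|&\le C\kappa e^{-cm/\kappa^2}.\label{eq:bias}
\end{align}
The first line proves Eq.~(\ref{eq:upper}) with $n=2m$.

For a bound that adapts to the dataset we need the gradient at zero noise, whose length can be computed at the real table $\A_0$. If $P$ projects onto the kernel of $\bH_0$, the averaged resolvent varies by
\[-\bH_0^+\delta\bH\,\bH_0^++(\bH_0^+)^2\delta\bH\,P+P\,\delta\bH\,(\bH_0^+)^2,\]
as one checks in the eigenbasis of $\bH_0$. Therefore
\begin{equation}
\begin{split}
\delta F={}&\w^T\delta\x_1+\bu^T\delta\y_1-\bu^T\delta\X_1\w\\
&+(\X^+\bu)^T\delta\X_2^\dagger\,\y_\perp+\x_\perp^T\delta\X_2^\dagger\,\X^{+T}\w .
\end{split}
\label{eq:dF}
\end{equation}
Since $\|\delta\A_i\|_F\le3\|\delta\E_i\|_F$, we have $\|\nabla F(0)\|^2\le CS$ with $S=V+3\tilde y^2$. From $\|\bu\|,\|\w\|\ge|\tilde y|$ follows $S\ge\tilde y^4+2\tilde y^2$, and treating $\tilde y^2\ge4$ and $\tilde y^2<4$ separately gives $S\le2V+12$. By Eq.~(\ref{eq:deriv}), $\|\nabla F(\E)\|\le\|\nabla F(0)\|+C\kappa^3\|\E\|$, and the conditional mean of $\|\E\|^2$ is at most $CR/m$. The variance inequality now yields
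\begin{equation}
\Ex(Y-\tilde y)^2\le C\left(\frac{V+1}{m}+\frac{R\kappa^6}{m^2}\right)\le\frac{C\kappa^4}{m},
\label{eq:mse}
\end{equation}
where the contribution $C\kappa^2e^{-cm/\kappa^2}$ from outside $\mathcal G$ is absorbed in the second term.

To keep the circuits small, one can work in batches with
\begin{equation}
m=\lceil C\kappa^2(R+\log(\kappa/\epsilon))\rceil ,
\label{eq:batch}
\end{equation}
for which the bias (\ref{eq:bias}) is at most $\epsilon/2$. Averaging $\Or(1+\kappa^4/(m\epsilon^2))$ batches still meets Eq.~(\ref{eq:upper}) for constant $\delta$. On $\mathcal G$ the integrand of Eq.~(\ref{eq:F}) is holomorphic and of size $\Or(\kappa)$ for $1/4\le\kappa|\zeta|\le3/4$, so $\Or(\log(\kappa/\epsilon))$ equally spaced points suffice to evaluate it. As $Y$ is bounded, it is enough to implement each batch up to an error $\mathrm{poly}(\epsilon/\kappa)$. The total gate count is thus $(\kappa/\epsilon)^2\,\mathrm{poly}(\kappa,\log NM,\log(\kappa/\epsilon))$.

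The analysis also covers ridge regression with parameter $\lambda\le1/16$. Averaging over the two points $\zeta=\pm i\sqrt\lambda$ instead of the circle turns the noiseless $F$ into $\xt^T(\X^T\X+\lambda)^{-1}\X^T\y$, and the resolvent bound holds with $\kappa=\lambda^{-1/2}$ for any singular values. Hence $\Or(\lambda^{-2}\epsilon^{-2}\log(1/\delta)+R/\lambda)$ copies suffice for any matrix of rank at most $R$.

\subsection{Reaching the Cram\'er-Rao bound}
After Step A the dimension is bounded in terms of $\kappa$, and we can use the two-stage strategy of quantum estimation theory \cite{gillmassar}. For a state close to a compressed admissible table, divide by the corner entry, rescale the other three blocks to unit norm, and let $f$ be the real part of Eq.~(\ref{eq:F}) with both tables equal to the result. The compressed admissible tables form a compact set, so with a cutoff $f$ extends to a smooth function on projective space that depends only on $R$ and $\kappa$.

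At a real admissible table, $f$ is stationary in imaginary directions by conjugation symmetry. In real directions, Eq.~(\ref{eq:dF}) shows that its gradient is the projected gradient of Section~\ref{sec:problem}. Because $\psi=\A/2$, the gradient with respect to the state has squared length $4V$, and by invariance this holds for all $U,W$.

Apply Step B to $m=\lceil n^{2/3}\rceil$ of the compressed copies and put $\hat\psi=\alpha/\|\alpha\|$. Its distance $\Delta$ from $\psi$, minimised over the phase, obeys $\Ex\Delta^4=\Or_\kappa(m^{-2})$. Let $\ket g$ be the gradient of $f$ at $\hat\psi$, which is orthogonal to $\hat\psi$. On each remaining copy measure
\[\Gamma=\tfrac12\big(\ket g\bra{\hat\psi}+\ket{\hat\psi}\bra g\big),\]
and add the average outcome to $f(\hat\psi)$. Taylor's theorem gives $\bra\psi\Gamma\ket\psi=f(\psi)-f(\hat\psi)+\Or_\kappa(\Delta^2)$, while $\|\Gamma\|^2=\|g\|^2/4\le V+\Or_\kappa(\Delta)$. The mean squared error is at most
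\[\frac{V+\Or_\kappa(m^{-1/2})}{n-m}+\Or_\kappa(m^{-2}),\]
which is Eq.~(\ref{eq:cr}).

For the converse, let $V>0$. Since $(1-\X\X^+)\G(1-\X^+\X)=0$, the projected gradient is tangent to the manifold of normalised tables of fixed rank. Take a curve in this manifold with unit velocity in that direction. At the starting point, $\tilde y$ changes at the rate $\sqrt V$ and the quantum Fisher information is $4\|\dot\psi\|^2=1$. Any measurement on $n$ copies has at most $n$ times the quantum Fisher information of one copy \cite{bc}. The van Trees inequality \cite{gilllevit}, with a smooth prior on a short piece of the curve, then gives $\liminf_n n\sup\mathrm{MSE}\ge V$ once the length of the piece is sent to zero. This completes statement (ii).

\subsection{Using the preparation circuit}
\label{sec:calls}
Preparing a batch takes $2m$ calls, but we will see that reflecting about it effectively takes only $\Or(\sqrt m)$. Let $\ket p$ consist of $2m$ copies of the uncompressed state (\ref{eq:table}) and of ancillas in $\ket0$. Run coherently, Steps A to C define a known observable $T$ whose measurement on $\ket p$ gives $Y$, and functions of $T$ cost no calls. Write $\bar Y=\Ex Y$ and let $\sigma_Y^2$ be a known bound on the variance.

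We estimate $\bar Y$ with the Grover-like operator of Kothari and O'Donnell \cite{ko}, keeping track of preparations and reflections separately. A constant number of samples locates $\bar Y$ to within $\sigma_Y$ with probability $0.9$. Suppose that we know $Y_0$ with $|\bar Y-Y_0|\le\Delta\le\sigma_Y$, and set
\[Z=\frac{T-Y_0}{150\,\sigma_Y},\qquad Q=(2\ket p\bra p-1)\frac{1-iZ}{1+iZ}.\]
Then $\|Z\ket p\|\le s:=1/100$. For $z=\bra pZ\ket p$ and $\ket v=(1+iZ)\ket p$, direct multiplication gives $Q\ket v=\ket v-2iz\ket p$. Consequently
\[\|(Q-e^{-2iz})\ket v\|\le2z^2\|v\|+2|z|s\le5|z|s .\]
For $K=\lfloor150\sigma_Y/(4\Delta)\rfloor$ we have $K|z|\le1/4$, and so
\[|\bra pQ^K\ket p-e^{-2iKz}|\le2s+5K|z|s\le4s .\]
Hadamard tests that estimate the imaginary part to within $0.05$ therefore determine $\bar Y$ to within $\Delta/2$. We repeat this halving until $\Delta\le\epsilon/2$, using $\Or(j)$ tests in the $j$th round from the end so that it fails with probability at most $2^{-j}/20$. In total there are $\Or(\log^2(2+\sigma_Y/\epsilon))$ preparations, and the values of $K$ over all tests sum to $\Or(\sigma_Y/\epsilon)$.

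It remains to implement $Q^K$ up to a small constant error with $\Or(K\sqrt m)$ calls. We use a result of Belovs, Jeffery and Yolcu \cite{bjy}: if a unitary maps $\phi\oplus\nu$ to $\phi'\oplus\nu$, then $J$ controlled applications of it convert $\phi$ into $\phi'$ up to an error $2\|\nu\|/\sqrt J$, without any knowledge of $\nu$.

Let $\Pi_1,\dots,\Pi_h$, with $h=2m+1$, be the projectors onto the complement of $\ket{\psi_\A}$ in each copy and onto the complement of $\ket0$ in the ancillas. They commute, and their common kernel is spanned by $\ket p$. Add a label register with states $\ket0,\dots,\ket h$. Let $\mathcal W$ reflect the label about $\ket b=\ket0+h^{-1/4}\sum_{j\ge1}\ket j$ and then apply $1-2\Pi_j$ if the label is $j\ge1$, which takes two calls. This operator fixes $\ket b\ket p$, and for $\Pi_j\phi=\phi$ it acts as
\[(\ket0-h^{1/4}\ket j)\phi\ \mapsto\ (-\ket0-h^{1/4}\ket j)\phi .\]
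By linearity, for every unit vector $\phi$ there is a vector $\nu$ on the nonzero labels, with $\|\nu\|^2=\sqrt h$, such that $\mathcal W$ maps $\ket0\phi+\nu$ to $\ket0(2\ket p\bra p-1)\phi+\nu$.

Finally add a clock modulo $K$. Consider the unitary that applies $(1-iZ)/(1+iZ)$ on label $0$, then $\mathcal W$, and then advances the clock on label $0$. With the appropriate vectors $\nu_t$, it maps $\sum_{t<K}\ket t(\ket0Q^t\phi+\nu_t)$ to the same vector with $\phi$ replaced by $Q^K\phi$ at $t=0$. The unchanged part has squared norm at most $K(1+\sqrt h)$, so $J=\Or(K\sqrt m)$ suffices. Controlling the construction on one more qubit gives the Hadamard test.

Altogether, $\bar Y$ is found to within $\epsilon/2$ using
\begin{equation}
\Or\!\left(\sqrt m\,\sigma_Y/\epsilon+m\log^2(2+\sigma_Y/\epsilon)\right)
\label{eq:lift}
\end{equation}
calls. The batch size (\ref{eq:batch}) and $\sigma_Y^2=C\kappa^4/m$ give Eq.~(\ref{eq:calls}), with $(\kappa/\epsilon)\,\mathrm{poly}(\kappa,\log NM,\log(\kappa/\epsilon))$ further gates. If a bound $V'\ge V+1$ is known, taking $m\approx\epsilon^{-2/3}$ in Eqs.~(\ref{eq:mse}) and (\ref{eq:lift}) gives $\Or(\sqrt{V'}/\epsilon)$ calls as $\epsilon\to0$.

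\subsection{Showing that the accuracy term is optimal}
Take $\X=\mathrm{diag}(\sqrt{1-s^2},s)$ and $\y=\xt=(0,1)^T$, so that $\tilde y=1/s$. The values $s=1/\kappa$ and $s=1/(\kappa-3\epsilon)$ are both admissible and at most $1/2$. Their predictions differ by $3\epsilon$, while the matrices differ by at most $7\epsilon/\kappa^2$ in Frobenius norm. The squared overlap of the two table states is thus at least $1-13\epsilon^2/\kappa^4$. By the Helstrom bound, distinguishing them with error $\delta$ requires its $n$th power to be at most $4\delta(1-\delta)$, which gives the first term of Eq.~(\ref{eq:lower}).

The preparation circuits for the two matrices can be chosen to differ by $\Or(\epsilon/\kappa^2)$ in operator norm. One call changes the state of an algorithm by no more than this amount \cite{bbbv}, so $\Omega(\kappa^2/\epsilon)$ calls are needed, which completes statement (iii). Note that $\kappa$ agrees with the usual condition number up to a constant in this example. A cost of $\kappa^2\epsilon^{-3}$ copies is therefore impossible if $\epsilon$ is read as the additive error of the prediction.

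\subsection{Showing that the rank term is nearly optimal}
The second term of Eq.~(\ref{eq:lower}) is in the spirit of recent proofs that spectrum estimation is almost as hard as tomography \cite{spectrum}. We derive it from a different construction, which hides a sign in a product of orthogonal matrices and inverts a clock matrix similar to that of HHL. For bounded $R$ the first term is already $\Omega(\kappa^2)$, so we may assume that $R$ is large. Put
\[k=\lceil2\log_2R\rceil+12,\quad L=3k,\quad D=\lfloor R/(4L^3)\rfloor .\]

\textit{The dataset.} Let $\mathbf B$ consist of $L\times L$ blocks of size $D$, with identities on the diagonal and $-O_j$ in position $(j+1,j)$. The $k$ \textit{links} $O_{k+1},\dots,O_{2k}$ are Haar random in the orthogonal group $\mathrm O(D)$ subject to $O_{2k}\cdots O_{k+1}=\pm1$, and all other $O_j$ are identities. The matrix $1-\mathbf B$ is a contraction whose $L$th power vanishes, so $\|\mathbf B^{-1}\|\le L$. Furthermore,
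\[\|(L/\kappa)\mathbf B\|_F^2\le2L^3D/\kappa^2\le1/2 .\]
Appending one diagonal entry to $(L/\kappa)\mathbf B$ to restore the normalisation therefore gives an admissible $\X$. Let $\y$ be uniform over the first coordinates of the first $k$ blocks, and $\xt$ over those of the last $k$ blocks. The relevant $k^2$ blocks of $\mathbf B^{-1}$ all equal $\pm1$, and hence $\tilde y=\pm\kappa/3$. Any successful prediction reveals the sign.

Each link has weight $p=L^2D/(4\kappa^2)$ in $\ket{\psi_\A}$, with $kp\le1/8$, and the rest of the state is known. Define
\[\ket{\phi_O}=\sqrt{1-q}\,\ket\varnothing+\sqrt{q/D}\,\sum_{ij}O_{ij}\ket i\ket j ,\]
where $q/(1-q)=p/(1-kp)$, so that $q\le2p$. Projecting one such state per link onto the subspace with at most one non-empty register yields $\ket{\psi_\A}$, up to a known isometry, with probability at least $(1-q)^k\ge3/4$. By Markov's inequality, $n'=200n$ copies per link produce $n$ table states with probability at least $0.99$. With $\ell=\lfloor D/12\rfloor$, we will show that these copies hide the sign as long as $n'q\le\ell^2/30$. This implies $n=\Omega(D^2/p)=\Omega(R\kappa^2/L^5)$, as claimed.

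\textit{Restricting the representations.} The irreducible representations of $\mathrm O(D)$ are labelled by Young diagrams $\mu$ and have real characters $\chi_\mu$ and dimensions $d_\mu$. If $t$ is binomial with parameters $n'$ and $q$, then
\[\langle\phi_O|\phi_{O'}\rangle^{n'}=\Ex_t\Big(\frac{\tr O^TO'}{D}\Big)^t=\sum_\mu P_\mu\frac{\chi_\mu(O^TO')}{d_\mu}.\]
Here $P_\mu$ is the probability of finding the representation $\mu$ in the maximally mixed state on $(\mathbb C^D)^{\otimes t}$, averaged over $t$. Families of vectors with equal inner products are related by an isometry, so we may replace $\ket{\phi_O}^{\otimes n'}$ by
\[\ket{\Phi_O}=\bigoplus_\mu\sqrt{P_\mu/d_\mu}\,\sum_{ij}\mu(O)_{ij}\ket i\ket j .\]

By Littlewood's restriction rule, the $\mathrm{GL}(D)$ representation with a diagram $\Lambda$ of at most $D/2$ rows only contains diagrams $\mu\subseteq\Lambda$ \cite{branching}. In the maximally mixed state, the first row and column of $\Lambda$ are distributed like the longest weakly increasing and strictly decreasing subsequences of a uniformly random word of length $t$ over $D$ letters \cite{ow}. A fixed set of $\ell$ positions forms either type of subsequence with probability at most $2^\ell/\ell!$, and $\Ex\binom t\ell\le(n'q)^\ell/\ell!$. The diagrams that do not fit into an $\ell\times\ell$ square thus have total probability at most
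\[2\,(2e^2n'q/\ell^2)^\ell\le2^{1-\ell}.\]
We remove them and renormalise $P$. This changes the state of all links by at most $\sqrt{k2^{1-\ell}}$ in trace distance, which tends to zero for large $R$.

\textit{Comparing the two signs.} Schur orthogonality gives $\omega:=\Ex_O\ket{\Phi_O}\bra{\Phi_O}=\bigoplus_\mu P_\mu\openone/d_\mu^2$. It follows that $|\bra{\Phi_O}\omega^{-1/2}\ket{\Phi_{O'}}|^2=\mathcal K(O^TO')$ with the class function
\begin{equation}
\mathcal K=\Big(\sum_\mu\sqrt{P_\mu}\,\chi_\mu\Big)^2=\sum_\tau d_\tau\theta_\tau\chi_\tau ,
\label{eq:kernel}
\end{equation}
where the second equality defines coefficients $\theta_\tau\ge0$. Let $\rho_\pm$ be the averaged states of the $k$ links for the two signs, and put $\Sigma=\omega^{\otimes k}$. H\"older's inequality gives the $\chi^2$ bound \cite{temme}
\[\|\rho_+-\rho_-\|_1^2\le\tr\big[\Sigma^{-1/2}(\rho_+-\rho_-)\big]^2 ,\]
in which the square is taken inside the trace.

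To evaluate the term with signs $a$ and $a'$, write the links as $W_jW_{j-1}^T$ with $W_0=1$, $W_k=a$ and independent Haar random $W_1,\dots,W_{k-1}$. Do the same with primes for the second state, and set $g_j=W_j^TW_j'$. The $j$th link contributes $\mathcal K(g_jg_{j-1}^{-1})$, so the average is the $k$-fold convolution of $\mathcal K$ at the point $g_k=aa'$. This equals $\sum_\tau d_\tau^2\theta_\tau^k(aa')^{|\tau|}$, where $|\tau|$ counts the boxes of $\tau$. Hence
\begin{equation}
\|\rho_+-\rho_-\|_1^2\le4\sum_{|\tau|\ \mathrm{odd}}d_\tau^2\,\theta_\tau^k .
\label{eq:chi}
\end{equation}

\textit{Bounding the coefficients.} If $\mu$ and $\mu'$ fit into an $\ell\times\ell$ square, the multiplicities in $\mu\otimes\mu'$ are the Newell-Littlewood numbers for every $D\ge4\ell$ \cite{branching}. They do not depend on $D$ and vanish unless $\tau$ fits into a $2\ell\times2\ell$ square. We may therefore compute $d_\tau\theta_\tau=\int\mathcal K\chi_\tau$ in the smaller group $\mathrm O(4\ell)$. There $\mathcal K$ is again a probability density, so the integral is at most the dimension $d_\tau(4\ell)$ of $\tau$ for that group.

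The formula of El Samra and King \cite{elsamra} states that $d_\tau(D)=\prod_{(i,j)\in\tau}(D+r_{ij})/h_{ij}$. Here $h_{ij}$ are the hook lengths, and $r_{ij}$ equals $\tau_i+\tau_j-i-j$ for $i\ge j$ and $i+j-2-\tau_i'-\tau_j'$ for $i<j$, with $\tau'$ the transposed diagram. In our case $|r_{ij}|\le4\ell$, and so
\[\theta_\tau\le\prod_{(i,j)\in\tau}\frac{4\ell+r_{ij}}{D+r_{ij}}\le\Big(\frac{8\ell}{D+4\ell}\Big)^{|\tau|}\le2^{-|\tau|}.\]
All representations with $t$ boxes occur in $(\mathbb C^D)^{\otimes t}$, which gives $\sum_{|\tau|=t}d_\tau^2\le D^{2t}$. The right side of Eq.~(\ref{eq:chi}) is thus at most $4\sum_{t\ge1}(D^22^{-k})^t<10^{-3}$. For large $R$ the sign cannot be guessed with probability $0.6$, whereas a prediction algorithm would succeed with probability at least $2/3-0.01$. This proves Eq.~(\ref{eq:lower}) and completes statement (i).

\section{Conclusion}
We gave an algorithm for least squares prediction from amplitude encoded data, together with lower bounds that fix its cost at $\kappa^4\epsilon^{-2}+R\kappa^2$ copies up to a power of $\log R$ in the second term. At high accuracy the rank drops out, and the error on each dataset is governed by the classical sensitivity of its prediction. At low accuracy the rank cannot be avoided, which shows that a low-rank assumption of the kind made by SSP is inherent in the input model. A preparation circuit improves the leading term quadratically.

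The optimality claims concern copies and calls. The gate counts are polynomial in $\kappa$ and $\log NM$, but we have not optimised this polynomial, and the cost of preparing the input states comes on top. It also remains open whether the additive term in Eq.~(\ref{eq:calls}) can be reduced, and how the bounds change for matrices that are only approximately of low rank.

\end{document}
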